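\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{plainexample}{Example}
\newtheorem*{definition}{Definition}
\newenvironment{example}{\begin{plainexample}}{\hfill$\lrcorner$\end{plainexample}}

\newcommand{\ACA}{\mathsf{ACA}_0}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\FSym}{FSym}

\title{A Finitely Axiomatized Solid Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theory is tight if no two of its logically inequivalent extensions are bi-interpretable. Peano arithmetic and Zermelo--Fraenkel set theory are tight, but their finitely axiomatized fragments are not. Enayat has asked whether any consistent, finitely axiomatized, sequential theory is tight. We construct one, and show that it even has the stronger property of solidity. It is a conservative extension of $\ACA$ whose models can be recovered from their symmetries.
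\end{abstract}

\section{Introduction}

Theories that contradict one another can still be bi-interpretable. Among extensions of Peano arithmetic, however, this never happens: two of them in the language of arithmetic are bi-interpretable only if they have the same theorems. This was discovered by \citet{visser2006}. \citet{enayat2016} called theories with this property \textit{tight}, and he isolated two stronger properties, \textit{neatness} and \textit{solidity}. They are related as follows.
\[
\text{solid}\quad\Longrightarrow\quad\text{neat}\quad\Longrightarrow\quad\text{tight}
\]
Peano arithmetic is solid, and Enayat showed that the same is true of second-order arithmetic, Zermelo--Fraenkel set theory, and Kelley--Morse class theory.

Each of these results depends on an axiom schema, and tightness is lost when the schema is cut down to finitely many instances.\footnote{\citet{freirewilliams} show that $\ACA$ and G\"odel--Bernays class theory are not tight, and that adding comprehension of bounded complexity does not help. \citet{enayatlelyk2024,enayatlelyk2026} prove that bounded-complexity fragments of the four theories above are not tight. \citet{freirehamkins} treat weak set theories. In the other direction, \citet{gruza} construct solid proper subtheories of Peano arithmetic. These are not finitely axiomatizable.} This suggests that a theory with enough coding power can be tight only if it has infinitely many axioms. The usual measure of ``enough coding power'' is \textit{sequentiality}, and \citet{enayat2016} asked the following question.\footnote{It is raised again by \citet{enayatlelyk2024}. We know of no earlier answer. Some condition like sequentiality is needed, since every complete theory is trivially tight.}
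\begin{quote}
Is there a consistent, finitely axiomatized, sequential theory that is tight?
\end{quote}
We will show that there is. Our example is in fact solid, and this holds for interpretations of any dimension, with quotients and with parameters.

The approach comes from \citet{barrett2016}. They show that defining new sorts leaves the category of models of a theory unchanged, so that equivalent theories must have matching symmetries. We use this idea twice. First, we add to $\ACA$ a sort of atoms whose symmetries are rich enough to determine the entire model. Symmetry then does the work that a schema does in Visser's proof. Second, we define new sorts in order to make the theory sequential without disturbing its solidity.

\section{Solid theories}

We work in many-sorted first-order logic. Throughout, ``definable'' means definable with parameters.

\subsection{Interpretations}

A \textbf{Morita extension} of a theory adds explicitly defined symbols, which may include product sorts, coproduct sorts, subsorts, and quotient sorts \citep{barrett2016}. A structure $N$ is \textbf{interpreted} in a structure $M$ if it is built from $M$ in this way, using finitely many parameters. In other words, each sort of $N$ is a finite disjoint union of definable sets of tuples from $M$, modulo a definable equivalence relation, and the relations and functions of $N$ are definable in $M$.

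We need three standard facts about this situation.\footnote{For Morita extensions these follow from Theorem 4.3 and Propositions 5.2 and 5.3 of \citet{barrett2016}, in the numbering of the arXiv version. The study of interpretations through the maps they induce on automorphism groups is developed by \citet{ahlbrandt}.}
\begin{itemize}
\item Every relation definable in $N$ is definable in $M$, uniformly in its parameters.
\item Every automorphism of $M$ that fixes the parameters of the interpretation induces an automorphism of $N$. This defines a group homomorphism, and it is compatible with composition of interpretations.
\item Every element of $N$ is represented by a finite tuple from $M$. The induced automorphism fixes the element whenever the original one fixes the tuple.
\end{itemize}

We say that $M$ is a \textbf{retract} of $N$ if $N$ is interpreted in $M$, some structure $M'$ is interpreted in $N$, and there is an isomorphism $i:M\rightarrow M'$ that is definable in $M$.

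\begin{definition}
A theory $T$ is \textbf{solid} if for all models $M$ and $N$ of $T$ such that $M$ is a retract of $N$, there is an isomorphism $M\rightarrow N$ that is definable in $M$.
\end{definition}

A theory $U$ is a retract of a theory $V$ if a single pair of interpretations exhibits each model of $U$ as a retract of a model of $V$. Bi-interpretable theories are in particular retracts of each other. Now let $U$ and $V$ range over the extensions of $T$ in the signature of $T$. Then $T$ is \textbf{neat} if $U\vDash V$ whenever $U$ is a retract of $V$. And $T$ is \textbf{tight} if $U$ and $V$ are logically equivalent whenever they are bi-interpretable.

Solidity implies neatness, since it makes each model of $U$ isomorphic to a model of $V$. Neatness clearly implies tightness.

\begin{definition}
A one-sorted theory is \textbf{sequential} if there is a formula $x\mathrel{\varepsilon}y$, without parameters, for which the theory proves
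\[
\exists y\forall z\,\lnot(z\mathrel{\varepsilon}y)
\qquad\text{and}\qquad
\forall x\forall y\exists y'\forall z\big(z\mathrel{\varepsilon}y'\leftrightarrow(z\mathrel{\varepsilon}y\lor z=x)\big).
\]
\end{definition}

The quantifiers here range over the whole universe, and equality is true equality. A sequential theory can therefore code finite collections of \textit{all} of its objects.\footnote{The notion is due to \citet{pudlak}. This formulation is the one used by \citet{visser2006}.}

\subsection{Two examples}

Our first example shows how symmetry can force bi-interpretable structures to be isomorphic.

\begin{example}
Let $G$ and $H$ be nonabelian simple groups that are bi-interpretable without parameters. Then $\Aut(G)\cong\Aut(H)$. The inner automorphisms form the unique minimal normal subgroup on each side, so $G\cong H$.
\end{example}

This argument breaks down when parameters are allowed, since naming a few elements may destroy every automorphism. One therefore wants symmetries that survive any choice of parameters. An infinite set has these, but it raises a different problem.

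\begin{example}\label{pureset}
Let $M$ be an infinite set with no structure, and let $N=M-\{a\}$. One recovers $M$ from $N$ by adding a point, so $M$ is a retract of $N$. But a definable injection from $M$ to $M$ is the identity outside a finite set, and is therefore surjective. So there is no definable isomorphism $M\rightarrow N$.
\end{example}

The theory that we now describe avoids both problems.

\section{Arithmetic with atoms}

\subsection{The theory}

Recall that $\ACA$ is a theory with a sort of \textbf{numbers} and a sort of \textbf{sets}. It consists of basic arithmetic, induction for sets, and comprehension for arithmetical formulas. We include extensionality for sets. This theory is finitely axiomatizable \citep[Lemma VIII.1.5]{simpson}.

In a model of $\ACA$, we call a collection of numbers or a function on numbers \textbf{coded} if it is given by an element of the sort of sets. The words ``finite'' and ``infinite'' always have their ordinary external meaning.

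We add a sort of \textbf{atoms}, a sort of \textbf{lists}, and a function symbol that takes a list $u$ and a number $n$ to an atom $u(n)$. Each list thus determines a function from numbers to atoms, whose range we denote by $\ran u$. As usual, all sorts are nonempty. The theory $T$ has the following axioms.\footnote{The intended models resemble Fraenkel--Mostowski permutation models with countable supports. See \citet{jech}.}
\begin{enumerate}
\item[(A1)] A finite axiomatization of $\ACA$.
\item[(A2)] Every list is injective, and lists that agree at every number are equal.
\item[(A3)] If $u$ is a list and $f$ is a coded injection from numbers to numbers, then $u\circ f$ is a list.
\item[(A4)] For all lists $u$ and $v$ there are a list $w$ and coded injections $f$ and $g$ with $u=w\circ f$ and $v=w\circ g$.
\item[(A5)] For every list $u$ there is a list $v$ with $\ran u\cap\ran v=\emptyset$.
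\item[(A6)] Every atom is in the range of some list.
\end{enumerate}
Each of (A2)--(A6) is a single sentence. In particular, $T$ has no induction or comprehension for formulas that mention atoms or lists.

\begin{prop}\label{conservative}
Every model of $\ACA$ expands to a model of $T$. Hence $T$ is consistent, and it is a conservative extension of $\ACA$.
\end{prop}

\begin{proof}
Take the atoms to be the pairs of numbers. Take the lists to be the coded injections from numbers to pairs whose first coordinates are bounded. Axioms (A2), (A3), and (A6) are immediate. For (A4), choose $k$ above the first coordinates used by $u$ and $v$, and let $w$ be a coded enumeration of all pairs with first coordinate below $k$. For (A5), take $v(n)=(k,n)$ with $k$ large enough.
\end{proof}

\subsection{Small sets and small maps}

Let $M$ be a model of $T$, and write $A^M$ for its sort of atoms. A \textbf{small set} is a set of atoms of the form $w[Y]$, where $w$ is a list and $Y$ is coded. A \textbf{small map} is a partial map on atoms of the form $w\circ f\circ w^{-1}$, where $w$ is a list and $f$ is a coded partial injection. A set of atoms is \textbf{cosmall} if its complement is small.

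By (A4)--(A6), any finitely many atoms and small sets lie in the range of a single list $w$. One can also arrange that $w(n)$ lies outside all of them for unboundedly many $n$.

The choice of $w$ does not matter. The small subsets of $\ran w$ are exactly the sets $w[Y]$ with $Y$ coded. Likewise, the small maps within $\ran w$ are exactly the maps $w\circ f\circ w^{-1}$, and the lists within $\ran w$ are exactly the maps $w\circ f$, with $f$ coded. To see this, use (A4) to factor $w$ and the other list involved through a common list, and apply arithmetical comprehension.

By working inside one list in this way, we obtain the following closure properties.
\begin{itemize}
\item Small sets are closed under finite unions, intersections, and differences. They are exactly the domains of small maps.
\item Small maps are closed under composition, inverses, restriction to small sets, and unions of two maps with disjoint domains and disjoint ranges.
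\item If $u$ and $v$ are lists, then $v\circ u^{-1}$ is a small map. If $e$ is a small map whose domain contains $\ran u$, then $e\circ u$ is a list.
\item If $X$ is small and $C$ is cosmall, then there is a small map from $X$ into $C$.
\end{itemize}

For a permutation $g$ of the atoms, let $\supp g$ be the set of atoms that $g$ moves. We call $g$ a \textbf{small permutation} if its restriction to $\supp g$ is a small map. Every permutation with finite support is small. A \textbf{small involution} is a small permutation $g$ with $g^2=1$.

An automorphism of $M$ is \textbf{atomic} if it fixes every number and every set. A list $u$ \textbf{supports} a finite tuple from $M$ if $\ran u$ contains each atom in the tuple and the range of each list in the tuple. Every finite tuple is supported by some list.

\begin{lemma}\label{automorphisms}
The following hold in every model of $T$.
\begin{enumerate}
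\item[(i)] An atomic automorphism is determined by its action on atoms, and its restriction to any small set is a small map. If it fixes $\ran u$ pointwise, then it fixes every tuple supported by $u$.
\item[(ii)] Every small permutation extends to a definable atomic automorphism.
\item[(iii)] Every automorphism of finite order is atomic.
\item[(iv)] Every definable atomic automorphism acts on atoms as a small permutation.
\end{enumerate}
\end{lemma}

\begin{proof}
An atomic automorphism $g$ sends a list $u$ to the list $g\circ u$. Its restriction to $\ran u$ is therefore the small map $(g\circ u)\circ u^{-1}$. This gives (i).

If $g$ is a small permutation, then its restriction to $\ran u$ is a small map, so $g\circ u$ is a list. The same holds for $g^{-1}$. Letting $g$ act on lists by composition gives (ii).

An automorphism of finite order preserves the linear order on numbers, so it fixes every number. By extensionality it fixes every set. This is (iii).

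For (iv), let $u$ support the parameters that define $g$. By (i) and (ii), each transposition of two atoms outside $\ran u$ extends to an automorphism that fixes these parameters, and so commutes with $g$. Hence $g$ preserves every two-element set of atoms outside $\ran u$. There are at least three such atoms, so $g$ fixes each of them. Now (i) shows that $g$ is small.
\end{proof}

From now on we identify an atomic automorphism with its action on atoms.

\subsection{Recovering a model}

A model of $T$ is determined by its small involutions. Indeed, it is determined by those that are supported in any one cosmall set.\footnote{That second-order arithmetic can be recovered from a group of permutations is an old idea. See \citet{mckenzie} and \citet{shelah}. The last part of our proof is Dedekind's categoricity argument.}

\begin{prop}\label{recover}
Let $M$ and $N$ be models of $T$, with $N$ interpreted in $M$. Let $C\subset A^M$ and $D\subset A^N$ be cosmall. Suppose that $\gamma:C\rightarrow D$ is an $M$-definable bijection, and that conjugation by $\gamma$ carries the small involutions supported in $C$ onto the small involutions supported in $D$. Then there is an $M$-definable isomorphism $M\rightarrow N$.
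\end{prop}

The proof uses two lemmas, both about a single model of $T$. The first passes from involutions to arbitrary small maps.

\begin{lemma}\label{involutions}
Let $C$ be cosmall. The small maps with domain and range in $C$ are exactly the restrictions of products $h_2h_1$ to sets $\supp h_3\cap\supp h_4$, where $h_1,\ldots,h_4$ are small involutions supported in $C$.
\end{lemma}

\begin{proof}
These restrictions are small maps by the closure properties. Conversely, let $e:X\rightarrow X'$ be a small bijection within $C$. Choose small maps $k$ and $k'$ from $X$ into $C$ whose ranges are disjoint from each other and from $X\cup X'$. For each $x\in X$, let $h_1=h_3$ exchange $x$ with $k(x)$, let $h_2$ exchange $k(x)$ with $e(x)$, and let $h_4$ exchange $x$ with $k'(x)$. Then $\supp h_3\cap\supp h_4=X$, and $h_2h_1$ agrees with $e$ on $X$.
\end{proof}

The second lemma removes the obstacle in Example \ref{pureset}. It is the reason that our lists are indexed by all of the numbers.

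\begin{lemma}\label{hotel}
Let $C$ be cosmall. There is a definable bijection from the set of all atoms onto $C$, conjugation by which carries the small maps onto the small maps within $C$.
\end{lemma}

\begin{proof}
Write the complement of $C$ as $w[Y]$, where the complement of $Y$ is unbounded. Let $k$ enumerate the complement of $Y$ in increasing order. Define $\eta(w(n))=w(k(n))$, and let $\eta$ be the identity outside $\ran w$. Then $\eta$ is a definable bijection onto $C$. Both $\eta$ and $\eta^{-1}$ restrict to small maps on small subsets of their domains, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recover}]
By Lemma \ref{involutions}, conjugation by $\gamma$ carries the small maps within $C$ onto the small maps within $D$. Apply Lemma \ref{hotel} in both models and compose. We obtain an $M$-definable bijection $\theta:A^M\rightarrow A^N$ that carries the small maps of $M$ onto those of $N$. It therefore also carries small sets onto small sets.

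Fix a list $u$ of $M$. Put $X=\theta[\ran u]$ and $x_0=\theta(u(0))$, and define $e:X\rightarrow X$ by $e(\theta(u(n)))=\theta(u(n+1))$. Then $e$ is a small map of $N$, and $x_0$ is not in its range. By induction in $M$, the only small subset of $X$ that contains $x_0$ and is closed under $e$ is $X$ itself.

Now work in $N$, inside a list whose range contains $X$. Primitive recursion gives a coded function, and hence a map $u'$ from numbers to atoms, with
\[
u'(0)=x_0\qquad\text{and}\qquad u'(n+1)=e(u'(n)).
\]
Since $e$ is injective and omits $x_0$, induction shows that $u'$ is injective. So $u'$ is a list by (A3). Its range is small, contains $x_0$, and is closed under $e$, so it equals $X$.

Let $j=(u')^{-1}\circ\theta\circ u$. This is an $M$-definable bijection from the numbers of $M$ to the numbers of $N$, and it preserves zero and successor. Because $\theta$ matches small sets and small maps, $j$ matches coded sets and coded partial injections.

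Fix a number $m$ of $M$. The coded injection $n\mapsto m+n$ corresponds under $j$ to a coded injection $f$ of $N$ with $f(0)=j(m)$ and $f(n+1)=f(n)+1$. By induction in $N$ we have $f(n)=j(m)+n$. So $j$ preserves addition, and hence the order. For $m\neq0$, the same argument applied to $n\mapsto m\cdot n$ shows that $j$ preserves multiplication by $m$. The case $m=0$ is trivial.

Finally, if $w$ is a list of $M$, then
\[
\theta\circ w\circ j^{-1}=(\theta\circ w\circ u^{-1}\circ\theta^{-1})\circ u'
\]
is a list of $N$, since the map in parentheses is small. By symmetry, every list of $N$ arises in this way. The maps $j$ and $\theta$, together with the maps that they induce on sets and lists, form the required isomorphism.
\end{proof}

\section{Solidity}

We can now state the central result.

\begin{theorem}\label{solid}
The theory $T$ is solid.
\end{theorem}

The plan is to show that a retraction must match the symmetries of the two models, and then to apply Proposition \ref{recover}. We first fix some notation and establish three lemmas.

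Let $M$ and $N$ be models of $T$ such that $M$ is a retract of $N$, by way of an isomorphism $i:M\rightarrow M'$. Choose a list $t$ of $N$ that supports the parameters used to interpret $M'$. Choose a list $s$ of $M$ that supports the parameters used to interpret $N$, the parameters used to define $i$, and tuples representing $t$ and the parameters for $M'$. Put
\[
P=A^M-\ran s\qquad\text{and}\qquad Q=A^N-\ran t.
\]
Both sets are infinite.

Let $\Gamma$ be the group of atomic automorphisms of $N$ that fix $\ran t$ pointwise. Each $g\in\Gamma$ induces an automorphism of $M'$, which we transport along $i$ to an automorphism $\rho(g)$ of $M$. In the other direction, each atomic automorphism $h$ of $M$ that fixes $\ran s$ pointwise induces an automorphism $\sigma(h)$ of $N$. Both $\rho$ and $\sigma$ are homomorphisms, and they have the following properties.
\begin{enumerate}
\item[(R1)] If $h$ is in the domain of $\sigma$ and has finite order, then $\sigma(h)\in\Gamma$ and $\rho(\sigma(h))=h$.
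\item[(R2)] If $g\in\Gamma$ is small and has finite order, then $\rho(g)$ is a small permutation of $A^M$.
\item[(R3)] For every list $w$ of $M$ there is a list $v$ of $N$, with $\ran t\subset\ran v$, such that $\rho(g)$ fixes $\ran w$ pointwise whenever $g\in\Gamma$ has finite order and fixes $\ran v$ pointwise.
\end{enumerate}
For (R1), note that $\sigma(h)$ fixes $t$ and is atomic by Lemma \ref{automorphisms}(iii). The equation holds because $h$ fixes the parameters that define $i$, and so commutes with $i$. For (R2), note that $g$ is definable in $N$, so $\rho(g)$ is definable in $M$. Parts (iii) and (iv) of Lemma \ref{automorphisms} then apply. For (R3), let $v$ support both $t$ and a tuple that represents $i(w)$. Then $\rho(g)$ fixes $w$, and it is atomic because it has finite order.

We write $\FSym(X)$ for the group of permutations of $X$ with finite support, and $\Alt(X)$ for the subgroup of even ones. A \textbf{double transposition} is a product of two disjoint transpositions.

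We do not yet know that $\sigma$ sends small permutations to small permutations. The first lemma gets around this by cutting $\sigma(h)$ down to a small set.

\begin{lemma}\label{lift}
There is a small involution $g\in\Gamma$ such that $\rho(g)$ is a double transposition of atoms in $P$.
\end{lemma}

\begin{proof}
Choose five atoms in $P$, and let $F$ be the alternating group on them. Let $w$ be a list whose range contains these atoms, and let $v$ be given by (R3). The set
\[
X=\bigcup_{f\in F}\sigma(f)[\ran v]
\]
is small and invariant under $\sigma(F)$. For $f\in F$, let $g_f$ agree with $\sigma(f)$ on $X$ and be the identity elsewhere. By Lemma \ref{automorphisms}, $g_f$ is a small permutation in $\Gamma$. The automorphism $r_f=g_f^{-1}\sigma(f)$ is the identity on $X$ and agrees with $\sigma(f)$ elsewhere. Both $f\mapsto g_f$ and $f\mapsto r_f$ are homomorphisms from $F$ to $\Gamma$.

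By (R3), the atomic automorphism $\rho(r_f)$ fixes our five atoms. It therefore commutes with every $k\in F$. We also have $\sigma(k)\,r_f\,\sigma(k)^{-1}=r_{kfk^{-1}}$. Applying $\rho$ and using (R1) gives
\[
\rho(r_{kfk^{-1}})=k\,\rho(r_f)\,k^{-1}=\rho(r_f).
\]
So the homomorphism $f\mapsto\rho(r_f)$ is trivial on commutators. Since $F$ is generated by commutators, it is trivial. Hence $\rho(g_f)=\rho(\sigma(f))=f$ for all $f\in F$. Take $g=g_f$ with $f$ a double transposition.
\end{proof}

This involution might move infinitely many atoms. The next lemma says that only finitely many of them matter. Its proof is a calculation with finite groups, which we defer to the appendix.

\begin{lemma}\label{finite}
Let $g\in\Gamma$ be a small involution such that $\rho(g)$ is a double transposition. Then $\rho(g)=\rho(g_0)$ for some $g_0\in\FSym(Q)$.
\end{lemma}

The third lemma relies on two classical facts. If $X$ is infinite, then $\Alt(X)$ is simple. And if $X$ and $Y$ are infinite, then every isomorphism $\Alt(X)\rightarrow\Alt(Y)$ is conjugation by a bijection $X\rightarrow Y$.\footnote{See \citet[Sections 8.1 and 8.2]{dixon}. The second fact is usually stated for automorphisms. The general case follows because $\Alt(X)$ has the same cardinality as $X$.}

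\begin{lemma}\label{beta}
There is an $M$-definable injection $\beta:Q\rightarrow A^M$ whose image contains $P$ and which satisfies $\rho(g)(\beta(x))=\beta(g(x))$ for all $g\in\Gamma$ and $x\in Q$.
\end{lemma}

\begin{proof}
The elements of $\FSym(Q)$ have finite order, so $\rho(\FSym(Q))$ consists of atomic automorphisms. By Lemmas \ref{lift} and \ref{finite}, it contains a double transposition of atoms in $P$. It is also normalized by $\FSym(P)$. Indeed, if $h\in\FSym(P)$, then $\sigma(h)\in\Gamma$ normalizes $\FSym(Q)$, and $\rho(\sigma(h))=h$. So $\rho(\FSym(Q))$ contains every double transposition of $P$, and hence all of $\Alt(P)$.

The subgroup $L=\rho(\Alt(Q))$ has index at most two in $\rho(\FSym(Q))$, so it too contains $\Alt(P)$. In particular $L$ is nontrivial. Since $\Alt(Q)$ is simple, $\rho$ maps it isomorphically onto $L$.

The elements of $L$ with finite support form a nontrivial normal subgroup, so every element of $L$ has finite support. Let $B$ be the union of the sets $l[P]$ for $l\in L$. Any two of these sets have infinite intersection, so the groups $\Alt(l[P])=l\Alt(P)l^{-1}$ generate $\Alt(B)$. Thus $\Alt(B)$ is a nontrivial normal subgroup of $L$, and $L=\Alt(B)$. It follows that the restriction of $\rho$ to $\Alt(Q)$ is conjugation by a bijection $\beta:Q\rightarrow B$.

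We can describe $\beta(x)$ as the unique atom that is moved by $\rho((x\;y\;z))$ for all distinct $y,z\in Q-\{x\}$. The automorphism $(x\;y\;z)$ is definable in $N$ uniformly in $x$, $y$, and $z$. This description therefore defines $\beta$ in $M$. Since conjugation by $g\in\Gamma$ takes $(x\;y\;z)$ to $(g(x)\;g(y)\;g(z))$, it also shows that $\rho(g)(\beta(x))=\beta(g(x))$.
\end{proof}

It remains to check that $\beta$ satisfies the hypotheses of Proposition \ref{recover} on suitable cosmall sets.

\begin{proof}[Proof of Theorem \ref{solid}]
We begin with an observation. If $w$ and $v$ are as in (R3), then
\begin{equation}\label{avoid}
x\notin\ran v\quad\text{implies}\quad\beta(x)\notin\ran w.
\end{equation}
To see this, choose $y\neq x$ outside $\ran v$. Then $\rho((x\;y))$ fixes $\ran w$ pointwise, but it sends $\beta(x)$ to $\beta(y)$.

Apply (R3) with $w=s$ to obtain a list $v$. Let $D=A^N-\ran v$ and $C=\beta[D]$. Then $D$ is cosmall, and $C\subset P$ by \eqref{avoid}.

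We show that $C$ is cosmall. The set $X=\ran v-\ran t$ is small in $N$. Choose small involutions $g_1,g_2\in\Gamma$ that exchange $X$ with two disjoint small subsets of $D$, so that $\supp g_1\cap\supp g_2=X$. The image of $\beta$ contains $P$, so Lemma \ref{beta} gives
\[
P-C=P\cap\beta[X]=P\cap\supp\rho(g_1)\cap\supp\rho(g_2).
\]
The set on the right is small by (R2). The complement of $C$ is the union of this set with $\ran s$, so it is small as well.

Now let $g$ be a small involution of $N$ supported in $D$. By (R2), $\rho(g)$ is a small involution of $M$, and by Lemma \ref{beta} it agrees with $\beta g\beta^{-1}$ on $C$. The set $\supp\rho(g)\cap C$ is small. So $\beta g\beta^{-1}$, extended by the identity outside $C$, is a small involution of $M$.

Conversely, let $h$ be a small involution of $M$ supported in $C$. By (R1) and Lemma \ref{beta}, $\sigma(h)$ fixes $\ran t$ pointwise and agrees with $\beta^{-1}h\beta$ on $Q$. In particular, it is supported in $D$. Choose a list $w$ with $\supp h\subset\ran w$, and let $v'$ be the corresponding list from (R3). By \eqref{avoid}, $\sigma(h)$ fixes every atom outside $\ran v'$. Since it is atomic, Lemma \ref{automorphisms}(i) shows that it is small.

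The bijection $\beta^{-1}:C\rightarrow D$ therefore satisfies the hypotheses of Proposition \ref{recover}, and there is an $M$-definable isomorphism $M\rightarrow N$.
\end{proof}

\section{Sequentiality}

The theory $T$ has four sorts, and it does not yet have objects that can code collections drawn from all of them. A Morita extension supplies these objects.

Let $T^+$ be the Morita extension of $T$ by one product sort, whose elements are the pairs $(u,X)$ of a list and a set. Let $T^*$ be the one-sorted theory of the coproduct of the five sorts of $T^+$. It has five unary predicates that partition the universe into nonempty parts, and it has relation symbols for the relations of $T^+$ and the graphs of its functions. Its axioms say that these symbols behave as they should, and that the axioms of $T^+$ hold when relativized to the five predicates.

\begin{theorem}\label{main}
The theory $T^*$ is consistent, finitely axiomatized, sequential, and solid. In particular, it is neat and tight.
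\end{theorem}

\begin{proof}
The theory is finitely axiomatized by construction, and it is consistent by Proposition \ref{conservative}.

Every model $M^*$ of $T^*$ contains a model $M$ of $T$ as a definable part, and $M^*$ is definably isomorphic to the structure obtained from $M$ by forming the product and the coproduct. So if $M^*$ is a retract of $N^*$, then $M$ is a retract of $N$. Theorem \ref{solid} gives a definable isomorphism $M\rightarrow N$. It extends coordinatewise to pairs, and hence to a definable isomorphism $M^*\rightarrow N^*$. Thus $T^*$ is solid.

For sequentiality, we work in an arbitrary model of $T^*$. Represent a pair $(k,Y)$, where $k\leq4$ and $Y$ is a set, by the nonempty set $\{2k\}\cup\{2y+1:y\in Y\}$. Such a pair is a \textbf{name} in each of the following cases, and the last column says what it names relative to a list $u$.
\begin{center}
\begin{tabular}{cll}
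$k$ & condition on $Y$ & object named\\ \hline
$0$ & $Y=\{n\}$ & the number $n$\\
$1$ & none & the set $Y$\\
$2$ & $Y=\{n\}$ & the atom $u(n)$\\
$3$ & $Y$ codes an injection $f$ & the list $u\circ f$\\
$4$ & $Y$ codes an injection $f$ and a set $Z$ & the pair $(u\circ f,Z)$
\end{tabular}
\end{center}
Regard each set $X$ as a sequence of rows $X_m=\{n:\langle m,n\rangle\in X\}$. Define $x\mathrel{\varepsilon}y$ to hold if $y$ is a pair $(u,X)$ and some row of $X$ represents a name of $x$ relative to $u$. This is a formula without parameters.

No object bears $\varepsilon$ to a number, so the first axiom of sequentiality holds. For the second, let $x$ and $y$ be given. If $y$ is not a pair, replace it by a pair $(u,\emptyset)$, which also has no members. So we may assume that $y=(u,X)$. By (A4) and (A6), there are a list $w$ and a coded injection $g$ such that $u=w\circ g$ and $x$ has a name relative to $w$.

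A name relative to $u$ becomes a name of the same object relative to $w$ if we replace $n$ by $g(n)$ when $k=2$, and $f$ by $g\circ f$ when $k=3$ or $k=4$. Define a set $X'$ as follows. Row $0$ represents a name of $x$. Row $m+1$ is the converted form of row $m$ of $X$ if that row represents a name, and is empty otherwise. The set $X'$ exists by arithmetical comprehension. The members of $y'=(w,X')$ are exactly $x$ and the members of $y$.
\end{proof}

Any extension of a solid theory in the same signature is solid. There are therefore examples of every interpretability strength above that of $\ACA$, in the following sense.

\begin{corollary}
Every finitely axiomatized extension of $\ACA$ in the language of second-order arithmetic has a conservative extension that is finitely axiomatized, sequential, and solid. Every consistent recursively axiomatized theory is interpretable in a consistent theory with these three properties.
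\end{corollary}

\begin{proof}
For the first claim, add the extra axioms to $T^*$, relativized to numbers and sets. Conservativity follows from Proposition \ref{conservative}.

For the second, let $U$ be consistent and recursively axiomatized, and add the sentence $\mathrm{Con}(U)$ to $T^*$. The result has a model whose numbers are standard. It interprets Peano arithmetic together with $\mathrm{Con}(U)$, and so it interprets $U$ by the arithmetized completeness theorem \citep{feferman}.
\end{proof}

\section{Conclusion}

We have answered Enayat's question affirmatively, and for the strongest of the three properties. Coding power does not prevent a finitely axiomatized theory from being solid.

The example also shows that solidity does not depend only on what a theory proves about its original subject matter. The theory $T^*$ proves no more about numbers and sets than $\ACA$ does, and $\ACA$ is not even tight. The difference lies in the atoms. The usual counterexamples to tightness hide one model inside another and then use a definable cut to find it again. In models of $T^*$ this cannot be done, because a retraction has to match the small involutions of the two models, and these determine everything else.

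Our proof uses automorphisms of finite order throughout, so it leaves a narrower question open.
\begin{quote}
Is there a consistent, finitely axiomatized, sequential, tight theory that proves that its universe is definably linearly ordered?
\end{quote}
In particular, we do not know whether there is an example in the language of first-order arithmetic. A positive answer would need some other invariant to take the place of the small involutions.

\section*{Appendix}

Here we prove Lemma \ref{finite}, keeping the notation of Section 4. We are given a small involution $g\in\Gamma$ such that $\rho(g)$ is a double transposition, and we must find $g_0\in\FSym(Q)$ with $\rho(g_0)=\rho(g)$.

\begin{proof}[Proof of Lemma \ref{finite}]
Choose a list of $N$ whose range contains $\supp g$. Relative to this list, the transpositions that make up $g$ form a coded set of pairs of numbers. Enumerate them in order of their smaller entries, and group them into consecutive blocks of $22$. All of this can be done in $\ACA$.

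If the set of transpositions is unbounded, nothing is left over. If it is bounded, fewer than $22$ transpositions are left over. Let $g_0$ be the product of the leftover transpositions. Then $g_0\in\FSym(Q)$.

Each block involves $44$ atoms. Label them $1,\ldots,44$ in a coded way, so that $g$ acts on every block as
\[
z=(1\;2)(3\;4)\cdots(43\;44).
\]
For $y$ in the symmetric group $S_{44}$, let $\delta(y)$ act as $y$ on every block and fix all other atoms. Each $\delta(y)$ is a small permutation, and $\delta:S_{44}\rightarrow\Gamma$ is a homomorphism. (It is trivial if there are no blocks.) We have $g=\delta(z)g_0$, and $g_0$ commutes with every $\delta(y)$.

Let the dihedral group of order $22$ act by left multiplication on two disjoint copies of itself. Two distinct reflections then act as fixed-point-free involutions of a set with $44$ elements, and their product has order $11$. All fixed-point-free involutions in $S_{44}$ are conjugate. So there is some $y\in S_{44}$ such that $c=z\,yzy^{-1}$ has order $11$. Since $g_0^2=1$, we have
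\[
\delta(c)=g\cdot\delta(y)\,g\,\delta(y)^{-1}.
\]
Applying $\rho$, we see that $\rho(\delta(c))$ is a product of two double transpositions. It therefore moves at most eight atoms. Its order divides $11$, so it is the identity.

The kernel of $\rho\circ\delta$ is thus a nontrivial normal subgroup of $S_{44}$, and so it contains every even permutation. The permutation $z$ is even, being a product of $22$ transpositions. Hence $\rho(g)=\rho(\delta(z))\rho(g_0)=\rho(g_0)$.
\end{proof}

\end{document}
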